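# Branes Beyond the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Signals that leave a brane and return through the extra dimensions can outrun light on the brane. Davis, Rhodes and Vernon found gains of at most about 130 in five dimensions, and left open whether six dimensions could give enough to solve the horizon problem. We construct exact six-dimensional solutions in which the gain is as large as desired. The brane has positive tension and, through an induced gravity term, obeys the standard Friedmann equation. The bulk holds only a free massless scalar, and the dominant and strong energy conditions are satisfied. If $\Gamma$ is the C-energy of the scalar waves, the gravitational horizon is at most $e^{\Gamma}$ times the photon horizon, and this bound is sharp to within a factor of two. One short burst of waves can connect the whole observable universe before nucleosynthesis, while later signals gain nothing. We also show that a negative Weyl term raises the late time gain in the five-dimensional model to $M_4^2/6M_5^2$, using a hidden brane that violates the null energy condition. The results concern causal contact; stability and thermalisation are not established.

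## 1. Introduction

In brane world models, matter is confined to a 3-brane while gravity propagates in a larger spacetime [1]. Which events on the brane can influence one another is then decided by the bulk. Chung and Freese [2] proposed that bulk shortcuts might replace inflation as a solution of the horizon problem, and illustrated the idea with metrics chosen by hand. Ishihara [3] showed that ordinary matter on a brane in anti-de Sitter space does produce shortcuts.

Quantitative studies have mostly been discouraging. For one brane in AdS$_5$, Caldwell and Langlois [4] found that the horizon grows by a factor of $10^3$ to $10^4$ at best, where at least $10^8$ is needed. Davis, Rhodes and Vernon [5] examined a positive Weyl term, broken mirror symmetry and a hidden brane, and found speed ratios of up to about 130. They suggested that a fully cosmological six-dimensional metric might do better. Larger distances have been argued for in five dimensions, either from signals emitted long before the Planck time on a closed brane [6] or from an approximate treatment of redshifted signals [7]. Shortcuts have also been found in six dimensions [8], without a demonstration that they solve the horizon problem. Greene, Kabat, Levin and Menon [9] obtained arbitrarily large speeds from time dilation on a brane moving round a circle. They noted the possible application to cosmology, but their brane is a non-expanding probe in flat space. In static compact models, a speed of light that varies across the bulk typically violates the null energy condition [10, 11].

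Our aim is to show that shortcuts can supply all the causal contact required, in exact solutions with standard expansion on the brane and no exotic matter. We use the six-dimensional Einstein–Rosen metrics of Niedermann, Schneider, Hofmann and Khoury [12], with a free scalar added, and the conical brane of Papantonopoulos and Papazoglou [13]. It is well known that cylindrical waves affect the metric through the exponential of their C-energy [14, 15]. What is new here is the use of this effect for shortcuts, and the resulting upper and lower bounds on the horizon of an expanding brane.

Section 2 defines the two horizons. Section 3 returns to the five-dimensional model of [5] and treats a negative Weyl term. Section 4 constructs the six-dimensional metric. Signals are studied for a static brane in section 5 and for a cosmological brane in section 6, which contains the main result. Section 7 gives a compact version with two branes, and section 8 discusses the limitations.

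## 2. Causal Curves in Higher-dimensional Gravity

All our metrics have the form

$$ds^2=ds_\perp^2+r^2\,d\mathbf x^2 ,$$

where $ds_\perp^2$ describes time and the extra dimensions, and nothing depends on $\mathbf x\in\mathbb R^3$. The metric on our brane is $-d\tau^2+a^2d\mathbf x^2$. Dots denote $d/d\tau$, $H=\dot a/a$, and $\chi=\int d\tau/a$ is conformal time.

Between $\tau_1$ and $\tau_2$, light on the brane covers the comoving distance $D_b=\chi_2-\chi_1$. The gravitational horizon $D_g$ is the supremum of $|\Delta\mathbf x|$ over all causal curves that start on the brane at $\tau_1$ and end on it at $\tau_2$. A causal curve obeys $r|d\mathbf x|\le\sqrt{-ds_\perp^2}$. Conversely, any causal path of $ds_\perp^2$ lifts to a curve on which equality holds and $d\mathbf x$ has a fixed direction. Hence

$$D_g=\sup\int\frac{\sqrt{-ds_\perp^2}}{r},\tag{2.1}$$

taken over causal paths of $ds_\perp^2$ between the two brane times. The time spent crossing the bulk is included.

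The observable universe has a comoving diameter of about 28 Gpc. At a temperature of 1 MeV the standard conformal time is $\chi_*\simeq85$ pc. The causal contact demanded by the horizon problem is therefore present before nucleosynthesis if, by that time,

$$D_g\ \ge\ 4\times10^{8}\,\chi_* .\tag{2.2}$$

## 3. The Five-dimensional Model

### 3.1 The Metric

An empty bulk between two $Z_2$-symmetric branes is a region $z_0(T)\le z\le z_2(T)$ of the static metric [16]

$$ds^2=\frac1{\mu^2z^2}\Big(-h\,dT^2+\frac{dz^2}{h}+d\mathbf x^2\Big),\qquad h=1-\mathcal C\mu^2z^4 .$$

Let $\eta$ be the total energy density of a brane in units of the Randall–Sundrum tension $\sigma$. Each brane has $a=1/\mu z$ and obeys

$$H^2=\mu^2(\eta^2-h),\qquad \frac{dT}{d\chi}=\frac{|\eta|}{h}.\tag{3.1}$$

Our brane has $\eta_0=1+\rho/\sigma$ with $\rho\propto a^{-4}$. As in [5], we write $\mathcal C/a^4=2w\mu^2\rho/\sigma$ and allow the hidden brane any density below $M_5^4$. This means $|\eta_2|\le M/6$, where $M=M_4^2/M_5^2\lesssim10^{29}$.

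Only $w\ge0$ was examined in [5]. We take $-\frac12\le w\le0$. On our brane $1\le h\le\eta_0$, so the static time elapsed between $\tau_1$ and $\tau_2$ satisfies

$$D_b\le\Delta T\le(1+\rho_1/\sigma)D_b ,\qquad \rho_1=\rho(\tau_1).\tag{3.2}$$

### 3.2 Signals: Moving Branes

Equation (2.1) gives $D_g\le\Delta T\sup\sqrt h$. For $w=0$ we have $h=1$, so there is no appreciable gain when $\rho_1\ll\sigma$, whatever the hidden brane does. The late time factor of 130 is thus lost once the crossings are counted.

For $w<0$, $h$ increases with $z$, and on the hidden brane (3.1) requires $h\le\eta_2^2$. For any motion of that brane, therefore,

$$D_g\le(1+\rho_1/\sigma)\,D_b\,\sup|\eta_2| .\tag{3.3}$$

### 3.3 Signals: Stationary Branes

Stationary branes in such bulks were studied in [10, 17]. With $n=\sqrt h/\mu z$, and primes denoting proper distance derivatives towards larger $z$, the junction conditions are $a'/a=\mu\eta_2$ and $n'/n=-\mu(2\eta_2+3p_2)$, where $\sigma p_2$ is the pressure. They give

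$$\eta_2=-\sqrt{h(z_2)},\qquad p_2=\frac{\eta_2^2+2}{3|\eta_2|}.$$

For $w<0$ every $|\eta_2|>1$ occurs for some $z_2$. The time needed to cross the bulk is bounded independently of $z_2$:

$$\int_{z_0}^{z_2}\frac{dz}{h}<\int_0^\infty\frac{dz}{h}=\frac{\pi}{2\sqrt2}\,(|\mathcal C|\mu^2)^{-1/4}\equiv T_c .$$

A signal can cross radially, run along the hidden brane at speed $\sqrt h=|\eta_2|$, and cross back. Using (3.2),

$$D_g\ge|\eta_2|\,(D_b-2T_c).\tag{3.4}$$

At low energies $aHT_c\sim|w|^{-1/4}(H/\mu)^{1/2}$, which tends to zero. The bounds (3.3) and (3.4) then meet. **For any fixed $w$ in $[-\frac12,0)$, the largest late time value of $D_g/D_b$ over an expansion time is $M/6$**, which can reach $10^{28}$.

For example, $1/\mu=10\ \mu$m gives $M\simeq2\times10^{19}$, and $H/\mu\simeq2\times10^{-14}$ at 1 MeV. With $|\eta_2|=10^9$ and any $|w|\gg10^{-27}$, a signal travelling between 10 MeV and 1 MeV satisfies (2.2).

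However, $\eta_2+p_2<0$, so this hidden brane violates the null energy condition, as does the stationary hidden brane of [5]. We now show that six dimensions need no such violation.

## 4. The Six-dimensional Model

### 4.1 Field Equations

We take a free scalar in the bulk and a 3-brane with metric $q_{\mu\nu}$, tension $\sigma_6$ and an induced gravity term [18]:

$$S=\frac{M_6^4}{2}\int\!\sqrt{-g}\,\big(R-(\partial\phi)^2\big)+\int\!\sqrt{-q}\,\Big(\frac{M_4^2}{2}R^{(4)}-\sigma_6+\mathcal L_m\Big).$$

The bulk equations are $R_{AB}=\partial_A\phi\,\partial_B\phi$ and $\Box\phi=0$. For the metric

$$ds^2=e^{-6\psi}ds_3^2+e^{2\psi}d\mathbf x^2\tag{4.1}$$

the standard Kaluza–Klein reduction gives

$$R^{(3)}_{ab}=12\,\partial_a\psi\,\partial_b\psi+\partial_a\phi\,\partial_b\phi,\qquad\Box_3\psi=\Box_3\phi=0 .$$

Assume rotational symmetry, and write $ds_3^2=-e^{2\nu}du\,dv+W^2d\theta^2$ with $\theta$ of period $2\pi$. With subscripts denoting derivatives, the complete system is

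$$\begin{aligned}
&W_{uv}=0,\qquad 2Wf_{uv}+W_uf_v+W_vf_u=0\quad(f=\psi,\phi),\\
&2\nu_vW_v-W_{vv}=W(12\psi_v^2+\phi_v^2)\quad\text{and the same with }v\to u,\\
&-2\nu_{uv}=12\psi_u\psi_v+\phi_u\phi_v .
\end{aligned}\tag{4.2}$$

In Einstein–Rosen coordinates [12, 14], $u=t-y$, $v=t+y$ and $W=\beta y$, with $\beta$ constant and the brane at $y=0$. The system becomes

$$4yf_{uv}=f_v-f_u,\qquad \nu_v=y(12\psi_v^2+\phi_v^2),\qquad\nu_u=-y(12\psi_u^2+\phi_u^2).\tag{4.3}$$

The last equation of (4.2) follows from these, because the wave equation gives

$$\partial_u(yf_v^2)=-\tfrac12f_uf_v .\tag{4.4}$$

### 4.2 Obtaining the Metric

For a smooth function $F$ of one variable, define

$$\bar F(u,v)=\frac1\pi\int_0^\pi F(t+y\cos\alpha)\,d\alpha .$$

This is a weighted average of $F$ over $[u,v]$, and it equals $F$ on the brane. Integration by parts shows that $\bar F_{tt}-\bar F_{yy}$ and $\bar F_y/y$ both equal the average of $F''\sin^2\alpha$. Thus $\bar F$ solves the wave equation in (4.3).

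It is the only regular solution with these brane values. Indeed, for the difference $f$ of two such solutions, $\int_{t_1+y}^{t_2-y}(f_t^2+f_y^2)\,dt$ vanishes at $y=0$ and is non-increasing in $y$.

To find $\nu$, put

$$c_n=\frac2\pi\int_0^\pi F(t+y\cos\alpha)\cos n\alpha\,d\alpha,\qquad E_F(u,v)=\frac14\sum_{n\ge1}n\,c_n^2 .\tag{4.5}$$

This is the quadratic form familiar from Szegő's strong limit theorem. Let $d_n$ be the corresponding coefficients of $F'$, so that $d_0=2\bar F_t$ and $d_1=2\bar F_y$. For $n\ge1$,

$$\partial_tc_n=d_n,\qquad\partial_yc_n=\tfrac12(d_{n-1}+d_{n+1}),\qquad nc_n=\tfrac y2(d_{n-1}-d_{n+1}).$$

The coefficients decay faster than any power of $n$, so we may differentiate term by term. Both sums telescope:

$$\partial_tE_F=\tfrac y4d_0d_1=y\bar F_t\bar F_y,\qquad\partial_yE_F=\tfrac y8(d_0^2+d_1^2)=\tfrac y2(\bar F_t^2+\bar F_y^2).\tag{4.6}$$

Equivalently, $\partial_vE_F=y\bar F_v^2$ and $\partial_uE_F=-y\bar F_u^2$. Up to normalisation, $E_F$ is Thorne's C-energy [14] inside radius $y$. It is non-negative, it depends only on the values of $F$ in $[u,v]$, and it cannot decrease when that interval is enlarged.

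Now choose any smooth expansion history $a(\tau)$, and define $t$ by $dt=a^3d\tau$. Let $G(t)=\ln a^3$, and choose any smooth $F(t)$. Then

$$\psi=\tfrac13\bar G,\qquad\phi=\bar F,\qquad\nu=\tfrac43E_G+E_F\tag{4.7}$$

solves (4.3) for all $u\le v$ in the range of $t$. On the brane $\nu=0$ and $e^\psi=a$, so the induced metric is $-d\tau^2+a^2d\mathbf x^2$, and $d\chi=a^{-4}dt$.

### 4.3 The Brane

The functions (4.7) are smooth and even in $y$, and $\nu=O(y^2)$. The metric is therefore smooth at $y=0$ when $\beta=1$. For $0<\beta<1$ a wedge is removed, leaving a pure cone with constant deficit angle and vanishing extrinsic curvature. For such a cone the singular part of the field equations is [13]

$$M_4^2\,G^{(4)}_{\mu\nu}=T_{\mu\nu}+\big[2\pi(1-\beta)M_6^4-\sigma_6\big]q_{\mu\nu}.$$

Given $0<\sigma_6<2\pi M_6^4$, we choose $\beta$ to make the bracket vanish. What remains is the four-dimensional Einstein equation.

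Thus every standard flat cosmology, together with every function $F$, gives an exact solution. The sources felt by the bulk are a free scalar and a positive tension, and both obey the dominant and strong energy conditions. There are no closed causal curves, since $t$ is a time function.

Motion in $\theta$ only reduces the integrand of (2.1), so

$$D_g=\sup\int N\sqrt{du\,dv},\qquad N=e^{\nu-4\psi}=e^{E_F}\,e^{\frac43(E_G-\bar G)} .\tag{4.8}$$

The paths run from $(t_1,t_1)$ to $(t_2,t_2)$, with $u\le v$ and both coordinates non-decreasing. We write

$$\Gamma=E_F(t_1,t_2).$$

By monotonicity, $0\le E_F\le\Gamma$ on every such path.

## 5. Signals on a Static Brane

The mechanism is clearest when $a=1$. Then $N=e^{E_F}$, and $\sqrt{du\,dv}\le dt$ gives $D_g\le e^\Gamma D_b$.

To approach this bound, centre the time interval so that $t_2=-t_1=\Delta$. Take a narrow pulse $F(t)=F_1(t/\epsilon)$, with $F_1\neq0$ of compact support. At $t=0$ and large $y$,

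$$\bar F_1=\frac1\pi\int\frac{F_1(s)\,ds}{\sqrt{y^2-(s-t)^2}}$$

has first derivatives of order $y^{-2}$. By (4.6), $E_{F_1}(-y,y)$ increases to a finite limit $\Gamma_0>0$, which can be given any value by rescaling $F_1$. Since $E_F(u,v)=E_{F_1}(u/\epsilon,v/\epsilon)$, we have $E_F(u,v)\to\Gamma_0$ as $\epsilon\to0$ whenever $u<0<v$. In particular $\Gamma\to\Gamma_0$.

Put $b=1-e^{-2\Gamma_0}$ and follow the straight segments

$$(u,v)=(-\Delta,-\Delta)\to(-b\Delta,0)\to(0,b\Delta)\to(\Delta,\Delta).\tag{5.1}$$

The first and last segments each contribute at least $\Delta e^{-\Gamma_0}$. The contribution of the middle one tends to $b\Delta e^{\Gamma_0}$. These add up to $2\Delta\cosh\Gamma_0$, so

$$\liminf_{\epsilon\to0}\ D_g/D_b\ \ge\ \cosh\Gamma_0 .\tag{5.2}$$

The effect is gravitational time dilation. The pulse is a ring of waves that converges on the brane and then disperses. Outside the ring the transverse space is a narrow cone, whose clocks run faster than those on the brane by a factor $e^{\Gamma}$. Radial signals still move at unit coordinate speed, so reaching this region takes no extra time.

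## 6. Cosmological Models

We now assume that the brane expands and that its matter obeys the null energy condition, so that $H>0$ and $\dot H\le0$. This covers any mixture of radiation, dust and vacuum energy.

### 6.1 An Upper Bound

The expansion itself produces bulk waves, represented by the second factor of $N$ in (4.8). We shall show that they never provide a shortcut. Define

$$\Phi(u,v)=E_G-\bar G+\tfrac12\big(G(u)+G(v)\big).$$

Both $\Phi$ and $\Phi_u$ vanish at $u=v$. From (4.3) and (4.4),

$$\Phi_{uv}=\frac{\bar G_u\bar G_v}{2(v-u)}\left[\frac1{\bar G_v}-\frac1{\bar G_u}-(v-u)\right].\tag{6.1}$$

To find the sign of the bracket, fix $u<v$ and let $\langle\cdot\rangle$ be the average over $\alpha$, with $s=t+y\cos\alpha$. Then

$$\bar G_v=\frac{\langle(s-u)G'\rangle}{v-u},\qquad\bar G_u=\frac{\langle(v-s)G'\rangle}{v-u}.$$

Both are positive, since $G'=3H/a^3$. The energy condition enters through

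$$\frac{d}{dt}\Big(\frac1{G'}\Big)=1-\frac{\dot H}{3H^2}\ge1 .\tag{6.2}$$

Compare $G'$ with $g(s)=1/(s-c)$, $c<u$, which corresponds to a de Sitter brane. Its average $\langle g\rangle=[(u-c)(v-c)]^{-1/2}$ takes every positive value, so we can choose $c$ with $\langle g\rangle=\langle G'\rangle$.

By (6.2), $1/G'-1/g$ is non-decreasing. Hence there is a point $s_0$ such that $G'\ge g$ for $s\le s_0$ and $G'\le g$ for $s\ge s_0$. It follows that $\langle(s-s_0)(G'-g)\rangle\le0$, and so $\langle sG'\rangle\le\langle sg\rangle$. With $k=\sqrt{(u-c)/(v-c)}<1$, this gives

$$\bar G_v\le\frac{\langle(s-u)g\rangle}{v-u}=\frac{1-k}{v-u},\qquad\bar G_u\ge\frac{\langle(v-s)g\rangle}{v-u}=\frac{1-k}{k\,(v-u)} .$$

Therefore $1/\bar G_v-1/\bar G_u\ge v-u$, and (6.1) gives $\Phi_{uv}\ge0$. Integrating twice from the brane,

$$\Phi(u,v)=-\int_u^vdu'\int_{u'}^vdv'\,\Phi_{uv}(u',v')\le0 .$$

In terms of (4.8), this says that $N\le e^{E_F}a(u)^{-2}a(v)^{-2}$. Since $d\chi=a^{-4}dt$,

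$$N\sqrt{du\,dv}\le e^\Gamma\sqrt{d\chi(u)\,d\chi(v)}\le\tfrac12e^\Gamma\big(d\chi(u)+d\chi(v)\big).$$

Integrating along any path, and recalling that the brane itself is one of the paths, we obtain

$$\boxed{\,D_b\ \le\ D_g\ \le\ e^{\Gamma}D_b\,}\tag{6.3}$$

In particular, the two horizons agree exactly over any period during which $\phi$ is constant on the brane.

### 6.2 A Lower Bound

Let $a_i=a(t_i)$. Since $E_G\ge0$ and $\bar G\le G(t_2)$, we have $N\ge a_2^{-4}e^{E_F}$ on all the paths in (4.8). Choose $t_1<s_1<s_2<t_2$ and follow

$$(t_1,t_1)\to(t_1,s_2)\to(s_1,t_2)\to(t_2,t_2).$$

On the middle segment $[u,v]$ contains $[s_1,s_2]$, so $E_F(u,v)\ge E_F(s_1,s_2)$. Hence, for every $F$,

$$\boxed{\,D_g\ \ge\ a_2^{-4}\sqrt{(s_1-t_1)(t_2-s_2)}\ \exp E_F(s_1,s_2)\,}\tag{6.4}$$

By (4.5) the exponent is quadratic in $F$, and it is positive unless $F$ is constant on $[s_1,s_2]$. **The gravitational horizon over any time interval, however short, can therefore be made arbitrarily large without changing the expansion of the brane.**

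We can also use the narrow pulses and the path (5.1). Since $D_b\le a_1^{-4}(t_2-t_1)$, they give

$$\liminf_{\epsilon\to0}\ D_g/D_b\ \ge\ (a_1/a_2)^4\cosh\Gamma_0 .$$

For short intervals $a_1/a_2\to1$. The upper bound (6.3) is thus sharp to within a factor of two, for every expansion history considered here.

### 6.3 Field Amplitude and Curvature

A large gain does not need a large field. Take $F=A\cos\omega t$ on $[s_1,s_2]$. For $u,v$ in that interval $\bar F=AJ_0(\omega y)\cos\omega t$, and integrating (4.6) gives

$$E_F=\frac{A^2}{2}\Big[\frac{\xi^2}{2}\big(J_0^2+J_1^2\big)-\xi J_0J_1\cos^2\omega t\Big],$$

where the Bessel functions have argument $\xi=\omega y$. The bracket is $\xi/\pi+O(1)$. If the interval contains $m$ oscillations then $\xi=\pi m$, and

$$E_F(s_1,s_2)=\tfrac12A^2\big(m+O(1)\big).\tag{6.5}$$

Any amplitude, however small, therefore suffices if there are enough oscillations.

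The curvature also stays moderate. In the orthonormal frame of the coordinates, each Riemann component is $e^{6\psi-2\nu}$ times a sum of two parts. The first part does not involve $F$. The second is linear in $\partial E_F$, $y^{-1}\partial E_F$ and $\partial_u\partial_vE_F$, with coefficients that are constants or first derivatives of $\psi$.

By (4.4) and (4.6), these quantities are quadratic in the first derivatives of $\bar F$, which are bounded by $\max|F'|$. Since $\nu\ge0$, the components in the region $t_1\le u<v\le t_2$ are at most

$$K_0+K_1\max F'^2 ,$$

where $K_0$ and $K_1$ are independent of $F$. Under $F\to\lambda F$ this bound grows as $\lambda^2$, and so does the exponent in (6.4). The curvature needed thus grows at most logarithmically with $D_g$.

### 6.4 The Horizon Problem

During radiation domination $t\propto a^5$ and $\chi=5t/a^4$. Choose $t_1=t_2/2$, $s_1=2t_2/3$ and $s_2=5t_2/6$. Then (6.4) reads

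$$D_g\ge\frac{\chi_2}{30}\exp E_F(s_1,s_2).$$

If $t_2$ corresponds to 1 MeV, the requirement (2.2) holds as soon as

$$E_F(s_1,s_2)\ge24 .$$

By (6.5), $A=0.1$ and $m=5000$ are enough. On the brane $|\dot\phi|$ is then of order $10^5H$, or less than $10^{-10}$ eV. The universe grows by only 15% during the journey. The bulk scale factor $e^\psi$ met by the signal lies between $a_1$ and $a_2$, so three-space does not inflate anywhere along the route.

Finally, let $F$ vanish outside $[t_1,t_2]$. Then $\phi=E_F=0$ throughout $u\ge t_2$, and the metric there is exactly what it would have been without the burst. By (6.3), no signal emitted after $\tau_2$ arrives ahead of light on the brane.

## 7. The Two Brane Model

The lower bound does not depend on the extra dimensions being infinite. We can close them into a sphere, as in the Gowdy spacetimes [19].

Take any closed interval $[t_c-L,\,t_c+L]$ of the brane's history with $t_1$ and $t_2$ in its interior. For $0<\zeta<\pi$ and $0\le\Theta\le\pi$, put $U=\zeta-\Theta$, $V=\zeta+\Theta$ and

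$$u=t_c-L\cos U,\qquad v=t_c-L\cos V,\qquad\text{so that}\quad y=L\sin\zeta\sin\Theta .$$

Regard the functions (4.7) as functions of $\zeta$ and $\Theta$. Add a second free scalar $\varphi$, and use (4.1) with

$$ds_3^2=L^2\sin^2\!\zeta\,\Big[e^{2\nu}(-d\zeta^2+d\Theta^2)+\beta^2\sin^2\!\Theta\,d\theta^2\Big],\qquad\varphi=\sqrt2\,\ln\tan\frac\zeta2 .$$

We check (4.2) in the coordinates $U,V$, where the conformal exponent is $\nu+\nu_0$ with $\nu_0=\ln(L\sin\zeta)$. The function $W=\frac12\beta L(\cos U-\cos V)$ has $W_{UV}=0$. The new scalar obeys its wave equation because $\sin\zeta\,\varphi_\zeta$ is constant. Direct differentiation gives

$$2\nu_{0,V}W_V-W_{VV}=\frac{\beta L\sin\Theta}{2\sin\zeta}=W\varphi_V^2,\qquad-2\nu_{0,UV}=\frac1{2\sin^2\zeta}=\varphi_U\varphi_V,$$

and the first relation also holds with $V\to U$. By the chain rule, the remaining terms are those of the equations already solved, multiplied by $u'^2$, $v'^2$ or $u'v'$. All the field equations therefore hold.

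At both poles $\nu=O(y^2)$, so each is a conical brane of positive tension. The brane at $\Theta=0$ follows the chosen history. The one at $\Theta=\pi$ follows its time reverse, which solves the same Friedmann equation.

In the region $0<U\le V<\pi$,

$$du\,dv=L^2(\sin^2\zeta-\sin^2\Theta)\,dU\,dV\le L^2\sin^2\zeta\,dU\,dV$$

along causal paths. Every path of section 6.2 therefore covers at least the same distance as before, and (6.4) holds unchanged.

Compactness and the energy conditions thus place no limit on shortcuts once the geometry may depend on time, in contrast with the static case [10, 11]. The sphere is of cosmological size, however, and it collapses at $\zeta=0$ and $\zeta=\pi$. We do not claim (6.3) for this model.

## 8. Discussion

The six-dimensional possibility raised in [5] is realised. Every standard flat cosmology can be placed on a positive tension brane, in a bulk obeying the dominant and strong energy conditions, with an arbitrarily large gravitational horizon. The best gain at C-energy $\Gamma$ lies between $\cosh\Gamma$ and $e^\Gamma$; we have not determined it exactly. In five dimensions, a negative Weyl term replaces the factor of 130 by the sharp value $M/6$.

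As in [2, 4, 5], we have treated the horizon problem as one of causal contact in a homogeneous background. We have not shown that the signals carry enough energy to homogenise the brane, a difficulty raised in [7]. Nor have we explained the origin of the scalar waves or of the primordial perturbations.

We have also not studied stability. In six dimensions the Friedmann equation comes from the induced gravity term on a thin brane, and the bulk gravitational waves are exactly those that keep the brane conical. With a regularised brane and other initial data, [12] found runaway solutions when the induced term dominates, so the stability of this way of obtaining four-dimensional gravity is in doubt. The bounds (6.3) and (6.4) do not rely on that term. The same metrics solve the ordinary Einstein–scalar equations with a pure tension brane, for any $a(\tau)$.

The five-dimensional example localises gravity but needs exotic matter. The six-dimensional examples need no exotic matter but have large extra dimensions. Whether one model can avoid both drawbacks remains open.
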